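\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the semiample Bertini theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erman and Wood expressed the probability that a divisor in $|nA+dE|$ over a finite field is smooth, as $d\to\infty$, as a product over the fibers of the morphism given by $E$. We give a short proof of their theorem. Expanding a section in $p$th powers turns each of its singularities into an intersection of the graph of a random polynomial map with one fixed variety, and an elementary sieve bounds such intersections. The proof works for every $n\geq 1$, and so removes the lower bound on $n$ from the theorem.
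\end{abstract}

\maketitle

\section{Introduction}

When does a polynomial $f\in\F_q[t]$ have a multiple root? If $q$ is even, we can write $f=g_1^2+tg_2^2$. Then $f'=g_2^2$, so $x$ is a multiple root exactly when $g_1(x)=g_2(x)=0$. The derivative has disappeared from the question. We are now asking whether the graph of $(g_1,g_2)$ in $\A^1\times\A^2$ meets the line $\A^1\times\{0\}$, and this line is the same whatever the degree of $f$.

The same device works in every dimension and every positive characteristic. We use it to prove the following theorem, which is due to Erman and Wood \cite[Theorem~1.1]{EW} for $n$ above an explicit bound. Here $\Prob$ is the limit as $d\to\infty$ of the probability for a uniformly chosen divisor $D\in|nA+dE|$ defined over $\F_q$. A divisor counts as smooth at the points outside it.

\begin{theorem}[Semiample Bertini]\label{T:bertini}
Let $A$ be a very ample divisor and $E$ a globally generated divisor on a smooth projective variety $X$ over $\F_q$, and let $\pi\colon X\to\P^M$ be the morphism defined by $|E|$. For every $n\geq 1$,
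\[
\Prob(D\text{ is smooth})=\prod_{P\in\P^M}\Prob(D\text{ is smooth along }\pi^{-1}(P)),
\]
where $P$ runs over closed points. The product converges, and it vanishes only if one of its factors does. For all sufficiently large $n$ it is positive.
\end{theorem}

\paragraph{\bf 1.} The bound in \cite{EW} is $n\geq\max(b(m+1)-1,\,bp+1)$, where $m=\dim X$, $b=\dim\pi(X)$, and $p$ is the characteristic. Separate arguments in \cite[\S8]{EW} reach $n\geq1$ for Hirzebruch surfaces, and when $\pi$ is an isomorphism away from finitely many fibers.

\smallskip

\paragraph{\bf 2.} The theorem fails for $n=0$. Let $\pi\colon X\to\P^1$ be a quasi-elliptic fibration and let $E=\pi^*\cO(1)$. The members of $|dE|$ are sums of fibers, and no fiber is smooth. So the factor at $P$ is $1-q^{-\deg P}$, and the product diverges to $0$. Positivity can also fail for small $n\geq 1$, by \cite[\S9.2]{EW}.

\smallskip

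\paragraph{\bf 3.} The case $E=A$ is Poonen's Bertini theorem \cite[Theorem~1.1]{Po04} for $X$. We do not assume that case.

\medskip

We deduce Theorem~\ref{T:bertini} from Theorem~\ref{T:taylor}, which also contains the versions in \cite{EW} with Taylor conditions and for quasi-projective varieties. As in \cite{Po04} and \cite{EW}, the difficulty is to show that singularities rarely lie over points of large degree. Erman and Wood sort the possible singular points $Q$ both by $\deg\pi(Q)$ and by $\deg Q/\deg\pi(Q)$. This requires a stratification by fiber dimension, uniform degree bounds for the fibers, a bigraded interpolation lemma, and three bigraded forms of Poonen's decoupling of a function from its derivatives \cite[Lemmas~5.1, 5.3, 5.4, 6.1]{EW}. Convergence and positivity then take further estimates \cite[\S7]{EW}.

Our proof uses none of these. We write the \emph{whole} random section as
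\[
f=g_1^ps_1+\dots+g_r^ps_r,
\]
where the $s_i$ are fixed sections on $X$ and the $g_i$ are random forms on the \emph{base} $\P^M$. The coefficients $g_i^p$ are constant to first order. Hence a singularity of $f$ forces the graph of $(g_1,\dots,g_r)$ to meet a fixed variety $Y\subseteq\A^M\times\A^r$, and the dimension count from the classical Bertini theorem gives $\dim Y<r$. The remaining estimate concerns only the values of polynomials on affine space, so the fibers of $\pi$ and the degrees of their points play no role. Convergence follows at once from that estimate, and positivity follows by applying the product formula with $E=A$.

Several ingredients come from earlier work. The division into low, medium, and high degrees is Poonen's \cite{Po04}. So is the use of $p$th powers, although the decomposition in \cite[Lemma~2.6]{Po04} and in \cite{EW} keeps a remainder of growing degree. The closest precedent for our expansion is his substitution $y_0^p+ty_1^p+\dots+t^{p-1}y_{p-1}^p$ in the study of squarefree values over $\F_q[t]$ \cite[\S7]{Po03}. Lemma~\ref{L:sieve} is a form of Ekedahl's geometric sieve \cite{Ek}; compare \cite[Lemma~5.1]{Po03} and \cite[Theorem~3.3]{Bh}. Its proof adapts \cite[Lemmas~2.4--2.6]{Po04}, and follows \cite[Lemma~5.4]{EW} in discarding components that contain no relevant point. Lemma~\ref{L:low} and its proof are essentially \cite[Lemma~5.2]{EW}. What we add is the expansion over the base, the resulting reduction to a fixed variety, and the short positivity argument.

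Among later works, Bilu and Howe \cite{BH} prove a motivic semiample Bertini theorem, which does not imply the point count. Ajit and Bertucci \cite[\S10]{AB} extend the estimates of \cite{EW} to stratified schemes, with a lower bound on $n$ of the same shape.

\subsection{Outline of paper}
After fixing notation in \S\ref{S:notation}, we state the general theorem in \S\ref{S:main} and derive the product formula from two lemmas. In \S\ref{S:lemmas} we construct the expansion and the variety $Y$. The two lemmas are proved in \S\ref{S:lmh}, and \S\ref{S:convergence} treats convergence and positivity.

\section{Notation}\label{S:notation}

Let $p$ be the characteristic of $\F_q$. Let $X$ be an integral projective scheme of dimension $m$ over $\F_q$, not necessarily smooth, and let $A$, $E$, and $\pi$ be as in Theorem~\ref{T:bertini}. We write $t_0,\dots,t_M$ both for the coordinates on $\P^M$ and for the corresponding sections of $\cO_X(E)$. Fix $n\geq1$ and put
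\[
\cF=\pi_*\cO_X(nA),\qquad R_d=H^0(X,\cO_X(nA+dE))=H^0(\P^M,\cF(d)).
\]
The sheaf $\cF$ is coherent, and the last equality is the projection formula. We write $\Prob_d$ for the uniform probability on $R_d$, and $\Prob$ for its limit as $d\to\infty$. The degree of a point $x\in\A^M(\Fbar)$ is $[\F_q(x):\F_q]$.

Fix a smooth open subscheme $U\subseteq X$. A section $f$ is \emph{singular} at a point $Q\in U(\Fbar)$ if it vanishes there to order at least $2$. A closed point $P\in\P^M$ is \emph{bad} for $f$ if $f$ is singular at some point of $U(\Fbar)$ above $P$, and is \emph{good} otherwise. We say that the zero scheme $H_f$ is \emph{smooth on $U$} if every $P$ is good. By the Jacobian criterion, this means that $H_f\cap U$ is empty or smooth of dimension $m-1$.

Let $W\subseteq\P^M$ be a finite subscheme. For each connected component of $W$, fix a coordinate $t_j$ that is invertible on it. Dividing $f\in R_d$ by $t_j^d$ over that component, we obtain
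\[
f|_{\pi^{-1}(W)}\in H^0(\pi^{-1}(W),\cO_{\pi^{-1}(W)}(nA)).
\]
Let $P^{(2)}\subseteq\P^M$ be the subscheme defined by $\fm_P^2$. Since $\fm_P^2$ pulls back into $\fm_Q^2$ for each $Q$ above $P$, the restriction $f|_{\pi^{-1}(P^{(2)})}$ determines whether $P$ is good.

We will quote three standard facts.
\begin{enumerate}
\item[(S)] If $\cG\to\cG'$ is a surjection of coherent sheaves on $\P^M$, then $H^0(\cG(d))\to H^0(\cG'(d))$ is surjective for all large $d$. This is Serre vanishing \cite[III.5.2]{Ha} for the kernel.
\item[(N)] If $Y$ is an affine scheme of finite type over $\F_q$, then $\#Y(\F_{q^\nu})=O(q^{\nu\dim Y})$, with a constant depending only on $Y$. This follows from Noether normalization.
\item[(B)] For a closed subset $V$ of an affine space over $\Fbar$, let $\deg V$ be the sum of the degrees of all its irreducible components. Then $\deg(V\cap H)\leq\deg V\cdot\deg H$ for every hypersurface $H$. This is B\'ezout's inequality \cite[Theorem~1]{He}.
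\end{enumerate}

\section{Main theorem}\label{S:main}

The following statement contains \cite[Theorem~3.1]{EW}, which is the case $U=X\setminus\pi^{-1}(Z)$, as well as the quasi-projective version \cite[Theorem~9.10]{EW}. Put
\[
\beta_P=\Prob(P\text{ is good for }f),
\]
so that $\beta_P=1$ when $P\notin\pi(U)$.

\begin{theorem}[Semiample Bertini with Taylor conditions]\label{T:taylor}
Let $Z\subseteq\P^M$ be a finite subscheme, and let $U$ be a smooth open subscheme of $X\setminus\pi^{-1}(Z)$. For every $n\geq1$ and every subset $T\subseteq H^0(\pi^{-1}(Z),\cO_{\pi^{-1}(Z)}(nA))$, the limits below exist and
\begin{equation}\label{E:product}
\Prob\bigl(H_f\text{ is smooth on }U\text{ and }f|_{\pi^{-1}(Z)}\in T\bigr)
=\Prob\bigl(f|_{\pi^{-1}(Z)}\in T\bigr)\prod_{P\in\P^M\setminus Z}\beta_P.
\end{equation}
The product of the $\beta_P$ converges, and it vanishes only if one of its factors does. For all sufficiently large $n$ it is positive.
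\end{theorem}

The proof rests on two lemmas, which are proved in \S\ref{S:lmh}. The first handles any finite set of fibers, and the second shows that the other fibers matter little.

\begin{lemma}\label{L:low}
Let $W_1,\dots,W_\ell$ be pairwise disjoint finite subschemes of $\P^M$, and let $f\in R_d$ be uniform. For all large $d$, the restrictions $f|_{\pi^{-1}(W_i)}$ are independent, and their distributions do not depend on $d$.
\end{lemma}

\begin{lemma}\label{L:tail}
There is a constant $C$ such that for every $e\geq1$,
\[
\limsup_{d\to\infty}\ \Prob_d(\text{some point of degree at least $e$ is bad for $f$})\leq Cq^{-e}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:taylor}]
Apply Lemma~\ref{L:low} to $Z$ and to the $P^{(2)}$ with $P\notin Z$ and $\deg P<e$. It shows that the $\beta_P$ and $\tau=\Prob(f|_{\pi^{-1}(Z)}\in T)$ exist. Points of $Z$ are always good, so it also shows that for large $d$,
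\[
\Prob_d\bigl(f|_{\pi^{-1}(Z)}\in T\text{ and all points of degree less than $e$ are good}\bigr)=\tau\prod_{\deg P<e}\beta_P.
\]
This event contains the event on the left of \eqref{E:product}. By Lemma~\ref{L:tail}, their probabilities differ by at most $Cq^{-e}+o(1)$ as $d\to\infty$. The partial products are nonincreasing in $e$, so they have a limit, and letting $e\to\infty$ gives \eqref{E:product}. The remaining assertions are Propositions~\ref{P:converges} and~\ref{P:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bertini}]
Take $U=X$ and $Z=\emptyset$. We need only pass from sections to divisors. Suppose that $\dim\pi(X)>0$. Multiplication by a nonzero element of $R_0$ embeds the degree $d$ part of the homogeneous coordinate ring of $\pi(X)$ in $R_d$, so $\Prob(f=0)=0$. All divisors in $|nA+dE|$ come from the same number of nonzero sections. Hence sections and divisors have the same limiting probabilities.

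If $\pi(X)$ is a point, then $E$ is trivial and there is only one nonempty fiber, so the formula is a tautology. For large $n$, Theorem~\ref{T:taylor} provides a smooth member of $|nA|$, which gives positivity.
\end{proof}

\section{Lemmas}\label{S:lemmas}

We first describe all sections of large degree using finitely many fixed sections and $p$th powers of forms in $t_0,\dots,t_M$.

\begin{lemma}\label{L:expand}
There is an integer $c_0\geq0$ with the following property. Let $c\geq c_0$, let $s_1,\dots,s_r$ be a basis of $R_c$, and let $g_1,\dots,g_r\in\F_q[t_0,\dots,t_M]$ be independent uniform forms of degree $k$. Then $\sum_i g_i^ps_i$ is uniform in $R_{c+pk}$.
\end{lemma}

\begin{proof}
The forms $t_0^p,\dots,t_M^p$ have no common zero, so they define a surjection $\cF^{\oplus(M+1)}\to\cF(p)$. By (S), there is a $c_0$ such that $R_{d+p}=\sum_jt_j^pR_d$ for all $d\geq c_0$. By induction on $k$, the space $R_{c+pk}$ is spanned by the sections $\mu^ps_i$, where $\mu$ is a monomial of degree $k$. Every element of $\F_q$ is a $p$th power, so the map $(g_1,\dots,g_r)\mapsto\sum_ig_i^ps_i$ is onto $R_{c+pk}$. This map is additive, so all its fibers have the same size.
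\end{proof}

Next we locate the singularities of such a sum. Fix an index $j$ and identify the chart $t_j\neq0$ with $\A^M$. For a form $g_i$ of degree $k$ and a point $x$ of this chart, we write $g_i(x)$ for the value of $g_i/t_j^k$ at $x$.

\begin{lemma}\label{L:fixed}
Let $c\geq 0$, and let $s_1,\dots,s_r$ be a basis of $R_c$. There is a closed subset $Y\subseteq\A^M\times\A^r$, defined over $\F_q$ and with $\dim Y<r$, that has the following property. If $g_1,\dots,g_r$ are forms of any one degree $k$, and $\sum_ig_i^ps_i$ is singular at a point $Q\in U(\Fbar)$ with $x=\pi(Q)\in\A^M$, then
\[
(x,g_1(x),\dots,g_r(x))\in Y.
\]
\end{lemma}

\begin{proof}
Put $U_j=U\cap\pi^{-1}(\A^M)$ and
\[
\Sigma=\Bigl\{(Q,y)\in U_j\times\A^r:\ \sum_iy_i^ps_i\text{ is singular at }Q\Bigr\}.
\]
In a local trivialization, $\Sigma$ is cut out by $\sum_iy_i^ps_i(Q)=0$ and $\sum_iy_i^p(ds_i)_Q=0$. So it is closed and defined over $\F_q$.

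For fixed $Q\in U_j(\Fbar)$, these are $m+1$ linear equations in $y_1^p,\dots,y_r^p$, and we claim that they are independent. Indeed, $nA$ is very ample, so its sections span the $(m+1)$-dimensional space $\cO_Q/\fm_Q^2$ over $\Fbar$. Multiplying them by $t_j^c$, which is a unit at $Q$, shows that the $s_i$ span this space too. Since $y\mapsto(y_1^p,\dots,y_r^p)$ is finite and bijective, the fibers of $\Sigma\to U_j$ have dimension $r-m-1$. Thus $\dim\Sigma\leq r-1$. Let $Y$ be the closure of the image of $\Sigma$ under $(Q,y)\mapsto(\pi(Q),y)$, so that $\dim Y<r$.

Now let $f=\sum_ig_i^ps_i$ be singular at $Q$, and put $y_i=g_i(x)$. Near $Q$ we have
\[
\frac{f}{t_j^{pk}}-\sum_iy_i^ps_i=\sum_i\Bigl(\frac{g_i}{t_j^k}-y_i\Bigr)^ps_i,
\]
and the right side vanishes at $Q$ to order at least $p\geq2$. Hence $(Q,y)\in\Sigma$, and so $(x,y)\in Y$.
\end{proof}

\section{Low, medium, and high degree points}\label{S:lmh}

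\subsection{Low degree points}

\begin{proof}[Proof of Lemma~\ref{L:low}]
Apply (S) to the surjection $\cF\to\bigoplus_i\cF\otimes\cO_{W_i}$, and divide by $d$th powers of the chosen coordinates. For large $d$ we obtain a surjective linear map
\[
R_d\longrightarrow\bigoplus_iH^0(\cF\otimes\cO_{W_i}).
\]
The components of the image of $f$ are therefore independent and uniform. The restriction $f|_{\pi^{-1}(W_i)}$ is the image of the $i$th component under the natural map
\[
H^0(\cF\otimes\cO_{W_i})\to H^0(\pi^{-1}(W_i),\cO_{\pi^{-1}(W_i)}(nA)),
\]
which does not involve $d$.
\end{proof}

\subsection{Medium and high degree points}

By \S\ref{S:lemmas}, what remains is a question about polynomial maps of affine spaces.

\begin{lemma}\label{L:sieve}
Let $Y\subseteq\A^M\times\A^r$ be a closed subset defined over $\F_q$, with $\dim Y<r$. Let $e,k\geq1$, and let $g=(g_1,\dots,g_r)$ consist of independent uniform polynomials over $\F_q$ of degree at most $k$ on $\A^M$. The probability that $(x,g(x))\in Y$ for some $x\in\A^M(\Fbar)$ of degree at least $e$ is
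\[
O(q^{-e}+k^{r-1}q^{-k}),
\]
with a constant depending only on $Y$.
\end{lemma}

\begin{proof}
Let $x=(x_1,\dots,x_M)$ have degree $\nu$, and let $V_\ell\subseteq\F_{q^\nu}$ be the $\F_q$-space of values at $x$ of polynomials of degree at most $\ell$. Since $V_{\ell+1}=V_\ell+\sum_jx_jV_\ell$, these spaces grow strictly until they reach $\F_q[x_1,\dots,x_M]=\F_{q^\nu}$. Thus $\dim V_k\geq\min(\nu,k)$. As $g_i(x)$ is uniform in $V_k$,
\begin{equation}\label{E:value}
g_i(x)\text{ takes any given value with probability at most }q^{-\min(\nu,k)}.
\end{equation}

\emph{Medium degree: $e\leq\deg x\leq k$.} If $\deg x=\nu$ and $(x,g(x))\in Y$, then $(x,g(x))\in Y(\F_{q^\nu})$. By (N), this set has $O(q^{\nu(r-1)})$ points. By \eqref{E:value}, each of its points $(x,y)$ with $\deg x=\nu$ satisfies $g(x)=y$ with probability at most $q^{-\nu r}$. This range therefore contributes $\sum_{\nu\geq e}O(q^{-\nu})=O(q^{-e})$.

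\emph{High degree: $\deg x>k$.} Working over $\Fbar$, we impose the equations of the graph one at a time. Put
\[
Y_0=Y,\qquad Y_i=\{(x,y)\in Y_{i-1}:y_i=g_i(x)\}\quad(1\leq i\leq r).
\]
Call an irreducible component of $Y_i$ \emph{high} if it contains a point $(x,y)$ with $\deg x>k$. Say that step $i$ \emph{fails} if $y_i-g_i(x)$ vanishes identically on some high component of $Y_{i-1}$.

Each high component of $Y_i$ lies in a high component of $Y_{i-1}$, and the inclusion is strict unless step $i$ fails. So if no step fails, the high components of $Y_i$ have dimension at most $\dim Y-i$. Since $\dim Y<r$, the set $Y_r$ then has no high component. In other words, no $x$ with $\deg x>k$ has $(x,g(x))\in Y$.

To bound the probability that step $i$ fails, condition on $g_1,\dots,g_{i-1}$. This fixes $Y_{i-1}$, which by (B) has at most $k^{i-1}\deg Y$ components. In each high component, choose one point $(x,y)$ with $\deg x>k$. Failure requires $g_i(x)=y_i$ at one of the chosen points, so by \eqref{E:value} it has probability at most $k^{i-1}q^{-k}\deg Y$. Summing over $i$ gives $O(k^{r-1}q^{-k})$.
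\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:tail}]
Take $c_0$ from Lemma~\ref{L:expand}, and fix a basis of $R_c$ for each $c$ with $c_0\leq c<c_0+p$. Write $d=c+pk$ with $c$ in this range. By Lemma~\ref{L:expand}, we may take $f=\sum_ig_i^ps_i$, where the $g_i$ are independent uniform forms of degree $k$. On each of the $M+1$ standard charts, the $g_i$ become independent uniform polynomials of degree at most $k$.

A bad point of degree at least $e$ lies in one of these charts. By Lemma~\ref{L:fixed}, it yields a point $x$ of degree at least $e$ with $(x,g(x))\in Y$, where $Y$ depends only on $c$ and on the chart. Only finitely many $Y$ occur, and $k\to\infty$ as $d\to\infty$, so Lemma~\ref{L:sieve} gives the result.
\end{proof}

\section{Convergence of the product}\label{S:convergence}

Formula \eqref{E:product} is now established for all $A$, $E$, and $n\geq1$. The last two assertions of Theorem~\ref{T:taylor} need no further estimates.

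\begin{proposition}\label{P:converges}
If every $\beta_P$ is positive, then $\prod_P\beta_P>0$.
\end{proposition}

\begin{proof}
Choose $e$ with $Cq^{-e}\leq\frac12$. For every $e'>e$, Lemmas~\ref{L:low} and~\ref{L:tail} give
\[
\prod_{e\leq\deg P<e'}\beta_P=\Prob(\text{every $P$ with $e\leq\deg P<e'$ is good})\geq\tfrac12.
\]
Hence $\prod_{\deg P\geq e}\beta_P\geq\frac12$, and only finitely many factors remain.
\end{proof}

\begin{proposition}\label{P:positive}
For all sufficiently large $n$, we have $\prod_P\beta_P>0$.
\end{proposition}

\begin{proof}
We first note that $\beta_P>0$ whenever $P$ is good for some $s\in R_0=H^0(X,\cO_X(nA))$. Indeed, if $t_j$ does not vanish at $P$, then $P$ is good for $st_j^d\in R_d$ for every $d$. So $\Prob_d(P\text{ is good})$ is positive, and by Lemma~\ref{L:low} it equals $\beta_P$ for large $d$.

Consider now the case $E=A$, $n=1$, $Z=\emptyset$, with the same $U$. Here the coordinates $t_j$ themselves lie in $R_0$, and each $P$ is good for any coordinate that does not vanish at $P$. All the factors are therefore positive. By \eqref{E:product} and Proposition~\ref{P:converges}, for every large $n$ there is a section $s\in H^0(X,\cO_X(nA))$ with no singular point on $U$.

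Return to the given $E$ and take such an $n$. Every $P$ is good for $s$, so every $\beta_P$ is positive, and Proposition~\ref{P:converges} completes the proof.
\end{proof}

\end{document}
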